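# A short proof of the classification of six-dimensional strongly unimodular almost nilpotent Lie algebras with a complex structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Paradiso determined the six-dimensional strongly unimodular almost nilpotent Lie algebras that admit a complex structure. Their proof extends over three papers and tests the entries of the tables of solvable Lie algebras. We derive their entire list directly, using only linear algebra. We use no classification of solvable or nilpotent Lie algebras and compute no component of the Nijenhuis tensor.

## 1. Introduction

A real Lie algebra $\mathfrak g$ is *almost nilpotent* if its nilradical $\mathfrak n$ has codimension one. Put
$$\mathfrak n^0=\mathfrak n,\qquad \mathfrak n^{j+1}=[\mathfrak n,\mathfrak n^j],\qquad W_j=\mathfrak n^j/\mathfrak n^{j+1}.$$
The algebra is *strongly unimodular* if each of its elements acts with trace zero on each $W_j$. A *complex structure* is an endomorphism $J$ with $J^2=-I$ whose $i$-eigenspace $\mathfrak g^{1,0}\subset\mathfrak g_{\mathbb C}$ is a subalgebra.

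**Theorem** (Fino–Paradiso [FP3, Theorem 2.2]). *A six-dimensional strongly unimodular almost nilpotent Lie algebra admits a complex structure if and only if it is isomorphic to an algebra in Table 1, 2 or 3.*

In the tables, $\mathfrak n=\langle f_1,\dots,f_5\rangle$ and $D=\operatorname{ad}_{f_6}|_{\mathfrak n}$. A tuple lists $(df^1,\dots,df^6)$, where $f^{jk}=f^j\wedge f^k$ and $df^j(x,y)=-f^j([x,y])$. Thus the coefficient of $f^{k6}$ in $df^j$ is the matrix entry $D_{jk}$. When $\mathfrak n$ is abelian we give only $D$, using the real blocks
$$R(p+iq)=\begin{pmatrix}p&q\\-q&p\end{pmatrix},\qquad R_2(\lambda)=\begin{pmatrix}R(\lambda)&I\\0&R(\lambda)\end{pmatrix},\qquad N(t)=\begin{pmatrix}t&1\\0&t\end{pmatrix}.$$

**Table 1: $\dim\mathfrak n^1\ge2$.**

| Name | Structure equations |
|---|---|
| $\mathfrak s_{6.145}^0$ | $(f^{35}+f^{26},f^{45}-f^{16},f^{46},-f^{36},0,0)$ |
| $\mathfrak s_{6.147}^0$ | $(f^{35}+f^{26},f^{45}-f^{16}+f^{36},f^{46},-f^{36},0,0)$ |
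| $\mathfrak s_{6.154}^0$ | $(f^{35}+f^{26},f^{34}-f^{16},f^{45},-f^{56},f^{46},0)$ |
| $\mathfrak s_{6.152}$ | $(f^{35}+f^{26},f^{34}-f^{16}+f^{56},f^{45},-f^{56},f^{46},0)$ |

**Table 2: $\dim\mathfrak n^1=1$.**

| Name | Structure equations |
|---|---|
| $\mathfrak s_{6.162}^1$ | $(f^{24}+f^{35},f^{26},f^{36},-f^{46},-f^{56},0)$ |
| $\mathfrak s_{6.165}^p$ | $(f^{24}+f^{35},pf^{26}+f^{36},-f^{26}+pf^{36},-pf^{46}+f^{56},-f^{46}-pf^{56},0)$, $p>0$ |
| $\mathfrak h_3\oplus\mathfrak s_{3.3}^0$ | $(f^{23},0,0,f^{56},-f^{46},0)$ |
| $\mathfrak s_{4.7}\oplus\mathbb R^2$ | $(f^{23},f^{36},-f^{26},0,0,0)$ |
| $\mathfrak s_{6.52}^{0,q}$ | $(f^{23},f^{36},-f^{26},qf^{56},-qf^{46},0)$, $q>0$ |
| $\mathfrak s_{6.159}$ | $(f^{24}+f^{35},0,-f^{56},0,f^{36},0)$ |
| $\mathfrak s_{6.166}^p$ | $(f^{24}+f^{35},-f^{46},-pf^{56},f^{26},pf^{36},0)$, $0<\lvert p\rvert\le1$ |
| $\mathfrak s_{6.44}$ | $(f^{23},f^{36},-f^{26},f^{26}+f^{56},f^{36}-f^{46},0)$ |
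| $\mathfrak s_{6.167}$ | $(f^{24}+f^{35},f^{36},-f^{26},f^{26}+f^{56},f^{36}-f^{46},0)$ |
| $\mathfrak s_{4.6}\oplus\mathbb R^2$ | $(f^{23},f^{26},-f^{36},0,0,0)$ |
| $\mathfrak s_{6.51}^{p,0}$ | $(f^{23},pf^{26},-pf^{36},f^{56},-f^{46},0)$, $p>0$ |
| $\mathfrak s_{6.158}$ | $(f^{24}+f^{35},0,f^{36},0,-f^{56},0)$ |
| $\mathfrak s_{6.164}^p$ | $(f^{24}+f^{35},pf^{26},f^{56},-pf^{46},-f^{36},0)$, $p>0$ |
| $\mathfrak s_{5.16}\oplus\mathbb R$ | $(f^{23}+f^{46},f^{36},-f^{26},0,0,0)$ |
| $\mathfrak s_{6.25}$ | $(f^{23},f^{36},-f^{26},0,f^{46},0)$ |

**Table 3: $\mathfrak n$ abelian.**

| Name | $D$ |
|---|---|
| $\mathfrak s_{4.3}^{-1/2,-1/2}\oplus\mathbb R^2$ | $(1)\oplus R(-\frac12)\oplus R(0)$ |
| $\mathfrak s_{5.9}^{1,-1,-1}\oplus\mathbb R$ | $R(1)\oplus R(-1)\oplus(0)$ |
| $\mathfrak s_{6.17}^{1,q,q,-2(1+q)}$ | $R(1)\oplus R(q)\oplus(-2-2q)$, $0<\lvert q\rvert\le1$, $q\ne-1$ |
| $\mathfrak s_{3.3}^0\oplus\mathbb R^3$ | $R(i)\oplus R(0)\oplus(0)$ |
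| $\mathfrak s_{4.5}^{p,-p/2}\oplus\mathbb R^2$ | $(p)\oplus R(-\frac p2+i)\oplus R(0)$, $p>0$ |
| $\mathfrak s_{5.11}^{p,p,-p}\oplus\mathbb R$ | $R(p)\oplus R(-p+i)\oplus(0)$, $p>0$ |
| $\mathfrak s_{6.19}^{p,p,q,-p-q/2}$ | $R(p)\oplus(q)\oplus R(-p-\frac q2+i)$, $p,q\ne0$ |
| $\mathfrak s_{5.13}^{p,-p,r}\oplus\mathbb R$ | $R(p+i)\oplus R(-p+ir)\oplus(0)$, $r>0$ |
| $\mathfrak s_{6.21}^{p,q,r,-2(p+q)}$ | $R(p+i)\oplus R(q+ir)\oplus(-2p-2q)$, $\lvert p\rvert\ge\lvert q\rvert$, $q\ne-p$, $r>0$ |
| $\mathfrak s_{6.14}^{-1/4,-1/4}$ | $N(-\frac14)\oplus N(-\frac14)\oplus(1)$ |
| $\mathfrak s_{5.8}^0\oplus\mathbb R$ | $R_2(i)\oplus(0)$ |
| $\mathfrak s_{6.16}^{p,-4p}$ | $R_2(p+i)\oplus(-4p)$, $p<0$ |
| $\mathfrak s_{6.18}^{1,-3/2,-3/2}$ | $N(1)\oplus(1)\oplus R(-\frac32)$ |
| $\mathfrak s_{5.4}^0\oplus\mathbb R$ | $N(0)\oplus R(i)\oplus(0)$ |
| $\mathfrak s_{6.20}^{p,p,-3p/2}$ | $N(p)\oplus(p)\oplus R(-\frac{3p}2+i)$, $p>0$ |

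These are the 34 entries of [FP3, Theorem 2.2], with the same bases and parameter ranges. We correct one misprint. That statement has $df^2=-f^{36}$ in $\mathfrak s_{6.167}$, which violates the Jacobi identity, so we use the sign from the appendix of [FP3].

### Previous work

The only proof of the full theorem that I know starts from the classification of solvable Lie algebras tabulated by Šnobl and Winternitz [SW]. It has three parts.

- The case of abelian $\mathfrak n$ is in [FP1]. Its integrability criterion is due to Lauret and Rodríguez-Valencia [LR, Lemma 6.1]. Arroyo, Barberis, Díaz, Godoy and Hernández [ABDGH] have since settled this case in every dimension.
- The case $\dim\mathfrak n^1=1$ is in [FP2, §§2–3]. Integrability conditions are derived there and then tested on the tabulated algebras.
- The case $\dim\mathfrak n^1\ge2$ is in [FP3]. Four of the eight tabulated algebras are excluded by a branching elimination in the quadratic equations for the 36 entries of $J$.

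### What is new

The theorem is Fino and Paradiso's. The contribution here is a short, self-contained proof of all three cases. It starts from the fact that $\mathfrak g^{1,0}\cap\mathfrak n_{\mathbb C}$ is nilpotent of dimension two, hence abelian.

- In §3, one bracket and one trace replace the whole elimination of [FP3], and an eigenvalue count replaces the tables.
- In §4, I keep the distinction between $J\mathfrak n^1\subset\mathfrak n$ and $J\mathfrak n^1\not\subset\mathfrak n$ from [FP2], and recover the needed conditions of that paper in a few lines. These conditions are then solved directly, so there are no candidates to exclude.

Section 5 is the known Jordan form argument of [LR, ABDGH], included for completeness. No result of the cited works is used in the proof.

## 2. The criterion

Let $\mathfrak g$ be as in the Theorem. For $T\notin\mathfrak n$ write $D=\operatorname{ad}_T|_{\mathfrak n}$. The pair $(\mathfrak n,D)$ determines $\mathfrak g$, and rescaling $T$ rescales $D$.

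The bracket induces $D$-equivariant surjections
$$\Lambda^2W_0\to W_1,\qquad W_0\otimes W_j\to W_{j+1}.$$
Hence **$D$ is not nilpotent on $W_0$**. Otherwise it would be nilpotent on every $W_j$, and $\mathfrak g$ would be nilpotent.

**Lemma 1.** *Let $J$ be a complex structure. Put $\mathfrak k=\mathfrak n\cap J\mathfrak n$ and $\mathfrak a=\{x-iJx:x\in\mathfrak k\}$. Choose any $X\in\mathfrak n\setminus\mathfrak k$, and put $T=JX\notin\mathfrak n$. Then*
$$\mathfrak n_{\mathbb C}=\mathfrak a\oplus\bar{\mathfrak a}\oplus\mathbb CX,\qquad[\mathfrak a,\mathfrak a]=0,\qquad E\mathfrak a\subset\mathfrak a,\quad\text{where }E=D+i\operatorname{ad}_X.\tag{1}$$
*Conversely, if $T\in\mathfrak g\setminus\mathfrak n$, $X\in\mathfrak n$ and a complex subspace $\mathfrak a\subset\mathfrak n_{\mathbb C}$ satisfy (1), then $\mathfrak g$ admits a complex structure.*

*Proof.* We have $\dim\mathfrak k=4$, $\mathfrak k_{\mathbb C}=\mathfrak a\oplus\bar{\mathfrak a}$ and $\mathfrak g^{1,0}=\mathfrak a\oplus\mathbb C(T+iX)$. The space $\mathfrak a=\mathfrak g^{1,0}\cap\mathfrak n_{\mathbb C}$ is an ideal of $\mathfrak g^{1,0}$, so it is $E$-invariant. It is nilpotent of dimension two, so it is abelian.

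Conversely, (1) says that $\mathfrak a\oplus\mathbb C(T+iX)$ is a subalgebra of $\mathfrak g_{\mathbb C}$ complementary to its conjugate. ∎

We use this notation whenever a complex structure is given.

## 3. The case $\dim\mathfrak n^1\ge2$

**Lemma 2.** *For every $T\notin\mathfrak n$ there is a decomposition $\mathfrak n=V\oplus\mathbb Ry\oplus V'$, with $V'$ a central plane in $\mathfrak n$, and an isomorphism $v\mapsto v'$ from $V$ to $V'$, such that for $u,v\in V$*
$$\begin{gathered}[u,v]=\omega(u,v)y,\qquad[y,v]=v',\\ Dv=Av+(Bv)',\qquad Dy=0,\qquad Dv'=(Av)'.\end{gathered}\tag{2}$$
*Here $\omega\in\Lambda^2V^*$ and $A,B\in\operatorname{End}V$, with $\operatorname{tr}A=0$ and $\det A\ne0$.*

*Proof.* Since $W_1\neq0$ and $\dim\mathfrak n^1\ge2$, the dimension of $W_0$ is 2 or 3.

Suppose $\dim W_0=2$. The eigenvalues of $D$ on $W_0$ are $\pm\lambda\ne0$, and $W_1$ is a line with eigenvalue $0$. The space $W_2$ is a nonzero quotient of $W_0\otimes W_1$ on which $D$ is traceless. So $W_0\otimes W_1\to W_2$ is an isomorphism, and $\mathfrak n^3=0$ by dimension. Put $V'=\mathfrak n^2$.

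Suppose $\dim W_0=3$. The eigenvalues on $W_0$ sum to zero, so those on $\Lambda^2W_0$ are their negatives. Either the kernel or the image of $\Lambda^2W_0\to W_1$ is a line, and $D$ is traceless on both. So one eigenvalue is zero, and $(W_0)_{\mathbb C}$ has an eigenbasis $x_0,x_\pm$ with eigenvalues $0,\pm\lambda$, where $\lambda\ne0$.

If $W_1$ were a line, then $W_2$ would be a line too, and both would have eigenvalue $0$. Then $[x_0,x_\pm]=0$ in $(W_1)_{\mathbb C}$, and $(W_2)_{\mathbb C}$ would be spanned by $[x_0,[x_+,x_-]]$. But this element vanishes by the Jacobi identity. Hence $W_1$ is a plane, its complexification has basis $[x_0,x_\pm]$, and $\mathfrak n^2=0$. Put $V'=\mathfrak n^1$.

In both cases $V'$ is central in $\mathfrak n$, and the eigenvalues of $D$ on $\mathfrak n$ are $0,\lambda,\lambda,-\lambda,-\lambda$. Write $\ker D=\mathbb Ry$ and $U=D\mathfrak n\supset V'$, so that $\mathfrak n=\mathbb Ry\oplus U$. The descriptions above show that $\operatorname{ad}_y$ induces an isomorphism $U/V'\to V'$. Also $[U,U]\subset\mathbb Ry$, since $\pm2\lambda$ are not eigenvalues. Take for $V$ any complement of $V'$ in $U$. The last identity in (2) follows from $D[y,v]=[y,Dv]$. ∎

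**Proposition 3.** *If $\mathfrak g$ admits a complex structure, then $\det A>0$.*

*Proof.* Apply Lemma 2 to $T=JX$. We claim that $\mathfrak a\cap V'_{\mathbb C}\ne0$.

Suppose not. Choose a basis of $\mathfrak a$ which modulo $V'_{\mathbb C}$ has the form $v_1+sy,\ v_2$, with $v_j\in V_{\mathbb C}$. Then $v_2\ne0$. Since $\mathfrak a$ is abelian,
$$0=\omega(v_1,v_2)y+sv_2',$$
so $s=0$. Therefore $\mathfrak a$ is the graph $\{v+(Pv)':v\in V_{\mathbb C}\}$ of some $P\in\operatorname{End}V_{\mathbb C}$.

By (1), the $y$-coordinate of $X$ is then a real number $t\ne0$. Modulo $\mathbb Cy$,
$$E\big(v+(Pv)'\big)\equiv Av+\big((B+AP+itI)v\big)'.$$
Invariance of the graph gives
$$B+itI=PA-AP.$$
Taking traces, $\operatorname{tr}B+2it=0$. This is impossible because $B$ is real, and the claim follows.

On $V'_{\mathbb C}$ we have $E=D$, so $\mathfrak a$ contains an eigenline of $D|_{V'_{\mathbb C}}$. If $\det A<0$, the eigenvalues of $A$ are real and distinct, and this line is spanned by a real vector. That contradicts $\mathfrak a\cap\bar{\mathfrak a}=0$. ∎

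**Normal forms.** Consider any algebra of the form (2) with $\det A>0$. Rescale $T$ so that $A^2=-I$, and write
$$B=sI+\varepsilon A+C,\qquad AC=-CA,\qquad\varepsilon=-\tfrac12\operatorname{tr}(AB).$$
Replacing $T$ by $T-sy$ removes $sI$. Replacing each $v\in V$ by $v+(Pv)'$ adds $AP-PA$ to $B$, so $P=\frac12AC$ removes $C$. Thus $B=\varepsilon A$, and rescaling $y$ makes $\varepsilon\in\{0,1\}$.

Take a basis $e,Ae$ of $V$. Rescaling $e$, and replacing $T$ by $-T$ if necessary, makes $\omega(e,Ae)\in\{0,1\}$ without changing $\varepsilon$. So the algebra is determined up to isomorphism by whether $\omega$ vanishes and whether $\operatorname{tr}(AB)$ vanishes.

Table 1 realizes the four possibilities.

- For $\mathfrak s_{6.145}^0$ and $\mathfrak s_{6.147}^0$, take $y=f_5$ and $V=\langle f_3,f_4\rangle$, so that $f_3'=f_1$ and $f_4'=f_2$. Then $\omega=0$, and $\operatorname{tr}(AB)=0,1$ respectively.
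- For $\mathfrak s_{6.154}^0$ and $\mathfrak s_{6.152}$, take $y=-f_3$ and $V=\langle f_4,f_5\rangle$, so that $f_4'=f_2$ and $f_5'=f_1$. Then $\omega\ne0$, and $\operatorname{tr}(AB)=0,1$ respectively.

**Existence.** In the normal form take $X=y$, $u=e-iAe$ and $\mathfrak a=\langle u,u'\rangle$. Then $\mathfrak a$ is abelian, $Eu=iu+i(\varepsilon+1)u'$ and $Eu'=iu'$. So (1) holds.

## 4. The case $\dim\mathfrak n^1=1$

Write $\mathfrak n^1=\mathbb Rz$. The vector $z$ is central in $\mathfrak n$, and $Dz=0$ by strong unimodularity. The bracket of $\mathfrak n$ is $[u,v]=\eta(u,v)z$, where $0\neq\eta\in\Lambda^2W_0^*$.

Let $A$ now denote the map induced by $D$ on $W_0$. It is traceless and not nilpotent. Since $D$ is a derivation,
$$A\cdot\eta:=\eta(A\,\cdot,\cdot)+\eta(\cdot,A\,\cdot)=0.\tag{3}$$
Let $J$ be a complex structure.

### 4.1. Suppose $Jz\notin\mathfrak n$

Take $X=z$, so that $E=D$, and identify $W_0$ with $\mathfrak k$. By (1), $D$ preserves $\mathfrak k$, the map $A=D|_{\mathfrak k}$ is complex linear, and $\eta$ has type $(1,1)$.

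With $f_1=-z$, the algebra is given by $df^1=\eta$ and $D=(0)\oplus A$. We may rescale $A$ and $\eta$ independently without changing its isomorphism class. In complex coordinates $\alpha=f^2-if^3$, $\beta=f^4-if^5$ on $\mathfrak k$,
$$\eta=sf^{23}+tf^{45}+\operatorname{Re}(\kappa\,\alpha\wedge\bar\beta),\qquad s,t\in\mathbb R,\ \kappa\in\mathbb C.$$
Note that $\operatorname{Re}(\alpha\wedge\bar\beta)=f^{24}+f^{35}$. Choose the coordinates to put the complex $2\times2$ matrix $A$ in Jordan form.

**$A$ is diagonal.** Let $\alpha\circ A=\lambda\alpha$ and $\beta\circ A=\mu\beta$. Then $A=R(\lambda)\oplus R(\mu)$ with $\operatorname{Re}\mu=-\operatorname{Re}\lambda$, and (3) reads
$$s\operatorname{Re}\lambda=t\operatorname{Re}\mu=\kappa(\lambda+\bar\mu)=0.$$

If $\operatorname{Re}\lambda\ne0$, then $s=t=0$, $\kappa\ne0$ and $\mu=-\bar\lambda$. Rescale $A$ and order the eigenvalues so that $\lambda=1$ or $\lambda=p+i$ with $p>0$. Absorbing $\kappa$ into $\alpha$ gives $\mathfrak s_{6.162}^1$ or $\mathfrak s_{6.165}^p$.

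Otherwise $(\lambda,\mu)=(iq_1,iq_2)$, and we may assume $\kappa=0$. Indeed, this is forced if $q_1\ne q_2$. If $q_1=q_2$, then $A$ is scalar and we diagonalize the Hermitian form associated with $\eta$. By dilating, reflecting and exchanging the two coordinate planes, arrange that $(s,t)=(1,0)$ or $(1,1)$.

- If $(s,t)=(1,0)$, reflecting the second plane changes only the sign of $q_2$. After rescaling $A$, the pair $(q_1,q_2)$ is $(0,1)$, $(1,0)$ or $(1,q)$ with $q>0$. These give $\mathfrak h_3\oplus\mathfrak s_{3.3}^0$, $\mathfrak s_{4.7}\oplus\mathbb R^2$ and $\mathfrak s_{6.52}^{0,q}$.
- If $(s,t)=(1,1)$, we may still exchange the planes. After rescaling $A$, the pair $(q_1,q_2)$ is $(0,-1)$ or $(-1,-p)$ with $0<|p|\le1$. Interchanging $f_3$ and $f_4$ gives $\mathfrak s_{6.159}$ and $\mathfrak s_{6.166}^p$.

**$A$ is a Jordan block.** Its eigenvalue is imaginary and nonzero, so we may assume $\alpha\circ A=i\alpha$ and $\beta\circ A=i\beta+\alpha$. Then
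$$A\cdot\eta=t(f^{25}-f^{34})-2(\operatorname{Im}\kappa)f^{23},$$
so $t=0$ and $\kappa$ is real. If $\kappa=0$, rescaling $\eta$ gives $\mathfrak s_{6.44}$. Otherwise rescale $\eta$ so that $\kappa=1$, and replace $\beta$ by $\beta+\frac{is}2\alpha$. This preserves the form of $A$ and makes $\eta=f^{24}+f^{35}$, giving $\mathfrak s_{6.167}$.

**Existence.** These are the first nine rows of Table 2. They satisfy (1) with $T=f_6$, $X=f_1$ and $\mathfrak a=\langle f_2+if_3,\ f_4+if_5\rangle$, where $f_3$ and $f_4$ are interchanged for $\mathfrak s_{6.159}$ and $\mathfrak s_{6.166}^p$.

### 4.2. Suppose $w=Jz\in\mathfrak n$

Now $z-iw\in\mathfrak a$. Since $\mathfrak a$ is abelian and $z$ is central, $[w,\mathfrak k]=0$. Define $m\in\mathbb R$ by $[X,w]=mz$. The vector $E(z-iw)=mz-iDw$ lies in $\mathfrak a$, so
$$Dw=J(mz)=mw.$$

The maps $E$ and $D$ agree modulo $\mathbb Cz$. Hence $D$ preserves $\mathfrak k$ and is complex linear on the plane $\mathfrak k/\langle z,w\rangle$, say with eigenvalue $\mu$. Let $m'$ be its eigenvalue on $\mathfrak n/\mathfrak k$. The eigenvalues of $A$ are then
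$$m,\ m',\ \mu,\ \bar\mu,\qquad\text{with }m+m'+2\operatorname{Re}\mu=0,\tag{4}$$
and those of $E|_{\mathfrak a}$ are $m$ and $\mu$.

**Case $m\ne0$.** Applying $D$ to $[X,w]=mz$ gives $m'=-m$, so $\mu=iq$ with $q$ real. Changing $X$ by an element of $\mathfrak k$ changes neither $A$ nor $m$. Since $-m$ is not an eigenvalue on $\mathfrak k/\mathbb Rz$, we may therefore choose $X$ with $DX\equiv-mX$ modulo $\mathbb Rz$.

Let $v=e_1+ie_2\in\mathfrak a$ be an eigenvector of $E$ for $iq$. By (3), $(iq-m)\eta(X,v)=0$. Thus $[X,v]=0$ and $Dv=iqv$. Put $x=-DX/m$, so that $x\in X+\mathbb Rz$ and $Dx=-mx$. In the basis $z,w,x,e_1,e_2$ of $\mathfrak n$,
$$[x,w]=mz,\qquad[e_1,e_2]=cz,\qquad D=\operatorname{diag}(0,m,-m)\oplus R(iq)$$
for some $c\in\mathbb R$, and all other brackets in $\mathfrak n$ vanish.

Rescale $T$, exchanging $w$ and $x$ if necessary, so that the pair $(m,q)$ in $D$ is $(1,0)$ or $(p,1)$ with $p>0$. Then rescale $z$ and $x$ to normalize the brackets. For $c=0$ we obtain $\mathfrak s_{4.6}\oplus\mathbb R^2$ and $\mathfrak s_{6.51}^{p,0}$. For $c\ne0$ we obtain $\mathfrak s_{6.158}$ and $\mathfrak s_{6.164}^p$.

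**Case $m=0$.** The kernel $K\subset W_0$ of $\eta$ contains the class of $w$, so it is a plane. By (3), $A$ preserves $K$ and is traceless on $W_0/K$, hence also on $K$. As $Aw=0$, the map $A|_K$ is nilpotent. So $0$ is at least a double eigenvalue of $A$.

Since $A$ is not nilpotent, (4) forces $\mu\ne0$, and therefore $m'=0$ and $\mu$ is imaginary. Thus $D$ is nilpotent on the centre $\mathfrak z$ of $\mathfrak n$, which is the preimage of $K$, and has eigenvalues $\pm\mu$ on $\mathfrak n/\mathfrak z$. It follows that $\mathfrak z$ has a $D$-invariant complement $\langle e_1,e_2\rangle$. After rescaling $T$ and $z$, we have $D=R(i)$ on this complement and $[e_1,e_2]=-z$.

Write $\mathfrak z=\langle z,w,x\rangle$. Then $Dz=Dw=0$ and $Dx\in\langle z,w\rangle$. By rescaling $x$ or replacing $w$ by $Dx$, arrange that $Dx$ is $0$, $z$ or $w$. These give $\mathfrak s_{4.7}\oplus\mathbb R^2$, $\mathfrak s_{5.16}\oplus\mathbb R$ and $\mathfrak s_{6.25}$.

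**Existence.** In each of the last six rows of Table 2, reordering and rescaling $f_1,\dots,f_5$ gives a basis $z,w,x,e_1,e_2$ such that
$$[x,w]=mz,\quad[e_1,e_2]=cz,\quad Dz=0,\quad Dw=mw,\quad D(e_1+ie_2)=iq(e_1+ie_2),$$
with all other brackets in $\mathfrak n$ zero. Take $X=x$. Then $z-iw$ and $e_1+ie_2$ are commuting eigenvectors of $E$, and their span satisfies (1).

## 5. The case of abelian $\mathfrak n$

Here $E=D$. By Lemma 1, a complex structure exists if and only if $D$ preserves a hyperplane $\mathfrak k\subset\mathfrak n$ and is complex linear on it for some linear complex structure. Every matrix in Table 3 has an invariant hyperplane on which it is conjugate to $R(\lambda)\oplus R(\mu)$ or $R_2(\lambda)$. This proves existence.

Conversely, given $J$, put $A=D|_{\mathfrak k}$ and write $DX=tX+v$ with $v\in\mathfrak k$. By changing $X$ we can add to $v$ any element of $(A-tI)\mathfrak k$. If we can make $v=0$, then the complex Jordan form of $A$ and the condition $\operatorname{tr}D=0$ give one of

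- (i) $D=R(\lambda)\oplus R(\mu)\oplus(t)$, with $t=-2\operatorname{Re}(\lambda+\mu)$ and $(\lambda,\mu)\ne(0,0)$;
- (ii) $D=R_2(\lambda)\oplus(-4\operatorname{Re}\lambda)$, with $\lambda\ne0$.

Otherwise $t$ is an eigenvalue of the complex $2\times2$ matrix $A$. The other eigenvalue $\mu$ satisfies $3t+2\operatorname{Re}\mu=0$, so $\mu\ne t$ because $D$ is not nilpotent. Thus $A$ is diagonalizable, and we may take $v\ne0$ in its $t$-eigenspace. A basis starting with $v,X,Jv$ gives

- (iii) $D=N(t)\oplus(t)\oplus R(\mu)$, with $t=-\frac23\operatorname{Re}\mu$ and $\mu\ne0$.

It remains to attach names. We may rescale $D$, conjugate $\lambda$ and $\mu$ independently, and exchange them in (i).

| Type | Normalization | Algebras, in order |
|---|---|---|
| (i), both real | $(\lambda,\mu)=(1,q)$, $\lvert q\rvert\le1$; $q=0$, $q=-1$, or neither | $\mathfrak s_{4.3}$, $\mathfrak s_{5.9}$, $\mathfrak s_{6.17}$ |
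| (i), $\lambda=0$, $\mu\notin\mathbb R$ | $\operatorname{Im}\mu=1$; $t=0$ or $t>0$ | $\mathfrak s_{3.3}$, $\mathfrak s_{4.5}$ |
| (i), $0\ne\lambda\in\mathbb R$, $\mu\notin\mathbb R$ | $\operatorname{Im}\mu=1$; $t=0<\lambda$, or $t\ne0$ | $\mathfrak s_{5.11}$, $\mathfrak s_{6.19}$ |
| (i), neither real | $\lvert\operatorname{Re}\lambda\rvert\ge\lvert\operatorname{Re}\mu\rvert$, $\operatorname{Im}\lambda=1$, $\operatorname{Im}\mu>0$; $t=0$ or $t\ne0$ | $\mathfrak s_{5.13}$, $\mathfrak s_{6.21}$ |
| (ii) | $\lambda=-\frac14$, $i$, or $p+i$ with $p<0$ | $\mathfrak s_{6.14}$, $\mathfrak s_{5.8}$, $\mathfrak s_{6.16}$ |
| (iii) | $\mu=-\frac32$, $i$, or $-\frac{3p}2+i$ with $p>0$ | $\mathfrak s_{6.18}$, $\mathfrak s_{5.4}$, $\mathfrak s_{6.20}$ |

Superscripts and abelian summands are omitted in the last column. These are exactly the rows of Table 3, which completes the proof of the Theorem. ∎

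## 6. A remark on tamed complex structures

The same viewpoint gives a short proof of the result of [FP3] that holds in every dimension (Theorem 6.1 there).

**Proposition 4** (Fino–Paradiso). *Let $\mathfrak g$ have an abelian ideal $\mathfrak n$ of codimension one and a complex structure $J$. If some closed 2-form $\Omega$ satisfies $\Omega(x,Jx)>0$ for all $x\neq0$, then $(\mathfrak g,J)$ admits a Kähler metric.*

*Proof.* As in Lemma 1, $\mathfrak g^{1,0}\cap\mathfrak n_{\mathbb C}$ is an ideal of $\mathfrak g^{1,0}$. So $D$ preserves $\mathfrak k=\mathfrak n\cap J\mathfrak n$ and commutes with $J$ there. Since $\mathfrak n$ is abelian, a 2-form $\sigma$ on $\mathfrak g$ is closed if and only if $D\cdot(\sigma|_{\mathfrak n})=0$, in the notation of (3).

The form $\Omega$ is nondegenerate on $\mathfrak k$. So the kernel of $\Omega|_{\mathfrak n}$ is a line $\mathbb RX$ complementary to $\mathfrak k$, and this line is $D$-invariant because $\Omega$ is closed. Define $\sigma$ to be the $(1,1)$-part of $\Omega$ on $\mathfrak k$, with $\sigma(X,JX)=1$ and $\sigma(\mathfrak k,\langle X,JX\rangle)=0$. Then $\sigma$ is a positive $(1,1)$-form and $D\cdot(\sigma|_{\mathfrak n})=0$. Hence it is a Kähler form. ∎
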